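\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Fs}{\mathcal{F}^s}
\newcommand{\eps}{\epsilon}
\newcommand{\grad}{\nabla}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Nearly optimal extension of nonnegative smooth functions in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given nonnegative data at $N$ points of $\Rn$, we compute an everywhere nonnegative interpolant whose $W^{m,p}$ norm is within a factor $1+\eps$ of the least possible. The orders $m,n$ are arbitrary, and $p\geq1$ is any rational or infinite exponent with $mp>n$. The algorithm is deterministic and uses $N(b/\eps)^C$ operations, where $b$ is the logarithm of the spread of the points. We then solve the Sobolev selection problem for convex sets at the same cost. Finally, we do the same for the class $\Fs$ of flat nonnegative functions, which answers for finite sets a question of Jiang.
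\end{abstract}

\section{Introduction}

Fix integers $m,n,D\geq1$ and an exponent $p\in[1,\infty]$, rational or infinite, with $mp>n$. For $F:\Rn\to\R^D$, write $\J F=(\partial^\alpha F)_{|\alpha|\leq m}$. Fix any semialgebraic norm $|\cdot|$ on such arrays, and equip $W^{m,p}(\Rn,\R^D)$ with
\[
\norm{F}:=\big\|\,|\J F|\,\big\|_{L^p(\Rn)}.
\]
With $p=\infty$ and the maximum norm, this is the customary norm of $C^m(\Rn)$. Throughout, $0<\eps\leq1/2$, $E\subset\Rn$ is a set of $N$ points, and $b\geq2$ is a given integer such that
\[
|x|\leq2^b\quad\text{and}\quad|x-x'|\geq2^{-b}\quad\text{for all distinct }x,x'\in E.
\]
If the coordinates have $O(\log N)$ binary digits, then we may take $b=O(\log N)$.

F. Jiang \cite{J23} proved a Finiteness Principle for flat nonnegative functions. He left open how to construct extensions of small norm, and he pointed to nonnegative Sobolev extension as a related question. We begin with the latter, in its sharp form.

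\begin{problem}\label{prob:pos}
Let $f:E\to[0,\infty)$, and let $\M$ be the infimum of $\norm{F}$ over all $F$ with $F\geq0$ on $\Rn$ and $F=f$ on $E$.
\begin{enumerate}[(A)]
\item How do we compute $\M$ up to a factor $1+\eps$?
\item How do we compute such an $F$ with $\norm{F}\leq(1+\eps)\M$?
\end{enumerate}
\end{problem}

\begin{theorem}\label{thm:pos}
A deterministic algorithm solves both parts of Problem \ref{prob:pos} in at most $N(b/\eps)^C$ operations. The output $F$ is a piecewise polynomial of class $C^m$, and $\J F(y)$ can then be found at any $y\in\Rn$ in $(b/\eps)^C$ operations. The constant $C$ depends only on $m,n,p$ and the norm $|\cdot|$.
\end{theorem}

The model of computation is described in Section \ref{sect:def}.

Without the sign condition, and with a large constant in place of $1+\eps$, interpolants can be computed in $O(N\log N)$ operations. This is due to C. Fefferman and B. Klartag \cite{FK09} for $C^m$, and to Fefferman, A. Israel and G.K. Luli \cite{FIL-Sob} for $n<p<\infty$. Fefferman reached the factor $1+\eps$ in $C(\eps)N\log N$ operations for prescribed jets \cite{F09} and for values in $C^2(\R^2)$ \cite{F12}. For values in general $C^m(\Rn)$, the cost in \cite{F09} is a higher power of $N$.

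With the sign condition, a Finiteness Principle holds for $C^m$ \cite{FIL+}, and efficient algorithms with a large constant are known for $C^2$ \cite{JL21,FJL23}. We know of no published algorithm of nearly linear cost for nonnegative Sobolev interpolation with $m,n\geq2$ and $p<\infty$, even with a large constant.

Next, we replace the values by convex sets. Fix a closed convex semialgebraic cone $K\subset\R^D$ with nonempty interior.

\begin{problem}[Sobolev selection]\label{prob:sel}
For $x\in E$, let $K_x\subset K$ be a nonempty closed convex semialgebraic set of bounded complexity. Let $\M$ be the infimum of $\norm{F}$ over all $F:\Rn\to K$ with $F(x)\in K_x$ for $x\in E$. How do we compute such an $F$ with $\norm{F}\leq(1+\eps)\M$?
\end{problem}

\begin{theorem}\label{thm:sel}
In at most $N(b/\eps)^C$ operations, we can compute a function $F:\Rn\to K$, represented as in Theorem \ref{thm:pos}, and a number $\M'$ with $\norm{F}\leq\M'\leq(1+\eps)\M$, such that the following hold for all $x\in E$.
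\begin{enumerate}[(A)]
\item If $K=\R^D$ or $K=[0,\infty)$, then $F(x)\in K_x$.
\item For any other $K$, we have $\dist(F(x),K_x)\leq2^{-b}\max_{x'\in E}\dist(0,K_{x'})$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:pos} is the case $K=[0,\infty)$, $K_x=\{f(x)\}$. Part (B) covers, for instance, positive semidefinite matrix fields. For $C^m$ selection, see the Finiteness Principle in \cite{FIL} and the algorithm of Fefferman and B. Pegueroles \cite{FP21}, which enlarges the sets $K_x$ and loses a large constant.

We turn to the flat class of K. Ray and J. Schmidt-Hieber \cite{RSH17}. Write $s>0$ as $s=k+\sigma$, with $k$ an integer and $0<\sigma\leq1$. For $F\geq0$, put
\[
[F]_1:=\max_{0\leq j\leq k}\sup|\grad^jF|,\qquad
[F]_2:=\sup_{y\neq z}\frac{|\grad^kF(y)-\grad^kF(z)|}{|y-z|^\sigma},
\]
and let $[F]_3$ be the least $M\geq0$ such that $|\grad^jF|\leq M^{j/s}F^{1-j/s}$ everywhere for $1\leq j\leq k$. The class $\Fs$ has the norm $\norm{F}_{\Fs}:=[F]_1+[F]_2+[F]_3$. Its members have roots $F^r$ of H\"older class $rs$ for $0<r\leq1$ \cite{RSH17,J23}. Problem 2(B) of \cite{J23} asks for an extension whose $\Fs$ norm is least up to a constant factor.

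\begin{theorem}\label{thm:flat}
Let $s>0$ be rational and let $f:E\to[0,\infty)$. In at most $N(b/\eps)^{C(n,s)}$ operations, we can compute $F\in\Fs(\Rn)$ such that $F=f$ on $E$ and
\[
\norm{F}_{\Fs}\leq(1+\eps)\inf\{\norm{F'}_{\Fs}:F'=f\text{ on }E\}.
\]
\end{theorem}

The proofs use no Finiteness Principle. We cut $\Rn$ recursively into boxes with thin overlaps, and give each box its own unknown function. This function is compared with that of the parent box, and never with that of a neighbor. Gluing preserves the constraints by convexity, and we show that it changes the optimal norm by at most a factor $1+\eps$. The result is a convex program arranged along a tree, which we solve with the next theorem.

\begin{theorem}\label{thm:solver}
Let $M$ real variables be the vertices of a rooted tree of height at most $H$, and let $M,H,\Lambda\geq2$. Call a set of variables \emph{small} if it has at most $d$ elements and lies on one path from the root. Let $g=g_1+\dots+g_M$, where each $g_i\geq0$ is convex, is $\Lambda$-Lipschitz, depends on a small set, and satisfies $g_i(0)\leq\Lambda$. Let $\Gamma\subset\R^M$ be defined by confining each of several disjoint small sets to a closed convex set that has a point of norm at most $\Lambda$. Assume that these functions and sets are semialgebraic of complexity at most $d$. Then a deterministic algorithm finds $x\in\Gamma$ with
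\[
g(x)\leq g(y)+1/\Lambda\quad\text{for all }y\in\Gamma\cap[-\Lambda,\Lambda]^M
\]
in at most $M(H\log M\Lambda)^{C(d)}$ operations.
\end{theorem}

Sections \ref{sect:basic} and \ref{sect:tree} contain the approximation lemmas and the tree. We prove Theorem \ref{thm:sel} in Section \ref{sect:sel}, Theorem \ref{thm:flat} in Section \ref{sect:flat}, and Theorem \ref{thm:solver} in Appendix \ref{sect:solver}.

\begin{remark}
Unlike the bounds in \cite{FK09,F12}, ours depend on $b$. The exponents $C$ are large, and we make no claim about practical speed or rounding errors.
\end{remark}

Several ideas come from earlier work. Slowly varying partitions of unity are central to \cite{F09}. Shifted hierarchical subdivisions with small interfaces go back to S. Arora \cite{A98}, and convexity is used to split constraints in the work of X.-C. Tai \cite{T03}. D. Yang, W. Yuan and Y. Zhao \cite{YYZ} recently built a tree from partitions of unity to obtain linear Sobolev extension operators in the plane. S. Dong, Y.T. Lee and G. Ye \cite{DLY} gave a randomized nearly linear time algorithm for linear programs of small treewidth; Theorem \ref{thm:solver} is a deterministic relative with a different proof. That proof uses a form of the universal barrier \cite{NN94}, and it charges lazy updates to a potential, in the spirit of \cite{CKL}.

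\section{Definitions and notations}\label{sect:def}

Constants $C,c>0$ depend only on the fixed data: $m,n,D,p,s,K$, the norm, and the complexity bound. Note that $N\leq2^{Cb}$. We prove the theorems with $1+C\eps$ in place of $1+\eps$, and we assume that $\eps$ is small. Fix $e\in K$ such that the closed unit ball about $e$ lies in $K$.

A set or function is \emph{semialgebraic of bounded complexity} if it is defined by a first-order formula over $\R$ of bounded length. The real parameters of the formula are arbitrary. Our computer has random access memory and works with exact real numbers. One operation is an arithmetic operation, a comparison, or the extraction of a real root of a polynomial of bounded degree. By quantifier elimination and semialgebraic choice \cite{BPR}, it evaluates such a function, or picks a point of such a set, in $C$ operations.

Let $\Theta$ equal $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $\Theta'(t)=Ct^m(1-t)^m$ on $[0,1]$. For $0<a\leq\delta$, let $\U(a,\delta)$ consist of the functions
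\[
\theta(y)=\prod_{i=1}^n\Big[\Theta\Big(\frac{y_i-z_i}{a}\Big)-\Theta\Big(\frac{y_i-z_i-\delta}{a}\Big)\Big],\qquad z\in\delta\mathbb{Z}^n.
\]
They form a nonnegative $C^m$ partition of unity. Each support is a cube of side $\delta+a$, and each point lies in at most $3^n$ supports. Since $\Theta$ vanishes to order exactly $m+1$ at $0$,
\begin{equation}\label{eq:theta}
|\grad^i\theta|\leq Ca^{-i}\theta^{1-i/(m+1)}\qquad(0\leq i\leq m).
\end{equation}

We write $\U(h,h)=\{\psi_z\}$, where $z\in h\mathbb{Z}^n$ is the center of $Q_z:=\supp\psi_z$. A \emph{cell} of mesh $h$ is a closed cube of the grid $h\mathbb{Z}^n$. A \emph{spline} of mesh $h$, on a box $B$ made of cells or on $B=\Rn$, is a function
\[
G=\sum_{z\in B\cap h\mathbb{Z}^n}\psi_zP_z .
\]
The \emph{pieces} $P_z$ are polynomials of degree at most $m+1$, given by their Taylor coefficients at $z$. If every $P_z$ is the Taylor polynomial of degree $m$ of a smooth function $v$, then for $y\in Q_z$ and $j\leq m$,
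\begin{equation}\label{eq:taylor}
|\grad^j(P_z-v)(y)|+|\grad^j(G-v)(y)|\leq Ch^{m+1-j}\sup_{B(y,Ch)}|\grad^{m+1}v|.
\end{equation}

Fix a smooth probability density $\phi$ supported in $B(0,1)$, and put $\phi_r=r^{-n}\phi(\cdot/r)$. Let $\chi$ be the $m$-th power of a smooth function with values in $[0,1]$ that equals $1$ on $B(0,1/4)$ and is supported in $B(0,1/2)$. For a parameter $\beta\leq2^{-b}$, the functions $\chi_x(y):=\chi((y-x)/\beta)$, $x\in E$, have disjoint supports.

\section{Basic results on approximation}\label{sect:basic}

Our first lemma makes a competitor polynomial near the data.

\begin{lemma}\label{lem:reg}
Let $0<\beta\leq2^{-b}$, and let $F:\Rn\to K$ with $\norm{F}=1$. There is $\tilde F:\Rn\to K$ with the following properties.
\begin{enumerate}[(A)]
\item $\norm{\tilde F}\leq1+\beta$, and $|\tilde F-F|\leq\beta$ on $E$.
\item If $K=\R^D$ or $K=[0,\infty)$, then $\tilde F=F$ on $E$.
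\item On each ball $B(x,\beta^C)$, $x\in E$, the function $\tilde F$ is a polynomial of degree at most $m+1$ whose derivatives are bounded by $\beta^{-C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\beta^{C'}$, with $C'$ large. Since $mp>n$, the function $F$ is H\"older continuous. So $u:=F*\phi_r$ satisfies $|u-F|\leq\gamma^2$ for some $r=\gamma^C$. Moreover, $u$ takes values in $K$ and $\norm{u}\leq1$.

We first define a function $v$. If $K=\R^D$, put $v=u+\sum_x(F(x)-u(x))\chi_x$. If $K$ is not one of the cones in (B), put $v=u$. If $K=[0,\infty)$, we modify $u$ near each $x\in E$ as follows.

\emph{Case I: $F(x)\geq\gamma$.} Multiply $u$ by $1+(F(x)/u(x)-1)\chi_x$. Here $|F(x)/u(x)-1|\leq2\gamma$.

\emph{Case II: $F(x)<\gamma$.} Let $x'$ minimize $u(y)+\gamma^{1/2}|y-x|^2$ over $\Rn$. The minimum $a$ lies in $[0,2\gamma]$, so $|x'-x|\leq2\gamma^{1/4}<\beta/4$. The function $u_1=u+(\gamma^{1/2}|y-x|^2-a)\chi_x$ is nonnegative and vanishes at $x'$. Replace $u$ by
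\[
u_1\big(y+\chi_x(y)(x'-x)\big)+F(x)\chi_x(y).
\]

Composition with a map that is $\delta$-close to the identity in $C^m$ multiplies the norm by at most $1+C\delta$, when $\delta$ is small. Hence in all cases $v$ takes values in $K$, has the required values on $E$, and satisfies $\norm{v}\leq1+\beta^{-C}\gamma^{1/4}$. This $C$ does not depend on $C'$.

Now put $v_1=v+\gamma\sum_x|y-x|^2\chi_x\,e$. Its derivatives up to order $m+2$ are bounded by $\gamma^{-C}$. Let $T_x$ be its Taylor polynomial of degree $m+1$ at $x$, and set
\[
\tilde F=v_1-\sum_x\chi\big((y-x)/r_1\big)(v_1-T_x).
\]
If $r_1$ is a sufficiently high power of $\gamma$, then the $x$-th summand has $C^m$ norm at most $\gamma$ and is bounded by $\gamma|y-x|^2$. By the choice of $e$, the function $\tilde F$ takes values in $K$. For large $C'$, (A)--(C) follow.
\end{proof}

Away from the data, we need approximants that are accurate to order $m$, respect the cone, and barely increase the norm. Let $0<\rho\leq1$, let $\eta>0$ be small, let $C_0$ be a large integer, and put
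\begin{equation}\label{eq:scales}
R=\eta^{C_0}\rho,\qquad r=\eta R,\qquad h=\eta^{C_0}r.
\end{equation}
The moments of $\phi_r$ of orders $1\leq|\alpha|\leq m$ are at most $\eta R^{|\alpha|}$. Cancel them by subtracting multiples of fixed smooth functions dual to the monomials, rescaled to $B(0,R)$. We obtain a kernel $\varphi$, supported in $B(0,R)$, that reproduces polynomials of degree $m$ and satisfies
\begin{equation}\label{eq:kernel}
\norm{\varphi-\phi_r}_{L^1}\leq C\eta,\qquad|\grad^i\varphi|\leq Cr^{-i}\big(r^{-n}\mathbf 1_{B(0,r)}+R^{-n}\mathbf 1_{B(0,R)}\big)\quad(i\leq2).
\end{equation}

\begin{lemma}\label{lem:spline}
Let $F:\Rn\to K$ with $\norm{F}\leq2$. There is a spline $G$ of mesh $h$ on $\Rn$ such that the following hold.
\begin{enumerate}[(A)]
\item $P_z(Q_z)\subset K$ for all $z$, and the coefficients of $P_z$ are at most $h^{-C}$.
\item $\norm{\grad^j(G-F)}_{L^p}\leq C\rho^{m-j}$ for $0\leq j\leq m$.
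\item There is $g\geq0$ with $\norm{g}_{L^p}\leq C\eta$ such that $\sup_q|\J G|\leq(\phi_r*|\J F|)(y)+g(y)$ for every cell $q$ and every $y\in q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=F*\varphi$, and write $\omega(y)=R^{m-n/p}\norm{\grad^mF}_{L^p(B(y,\rho))}$. Taylor's formula gives $\norm{\grad^j(u-F)}_{L^p}\leq CR^{m-j}$. By the Poincar\'e and Sobolev inequalities, $F$ is uniformly within $C\omega(y)$ of a polynomial of degree less than $m$ on $B(y,R)$. So $|u-F|\leq C\omega$. By \eqref{eq:kernel} and H\"older's inequality, also
\[
h^{m+1}\sup_{B(y,Ch)}|\grad^{m+1}u|\leq Ch^{m+1}r^{-1-n/p}\norm{\grad^mF}_{L^p(B(y,\rho))}\leq C\omega(y).
\]

We absorb these errors with a slowly varying function. Let $\tilde Q_z$ be the cube of side $\rho$ centered at $z$, and set
\[
\lambda(y)=C'R^{m-n/p}\sum_{z\in\rho\mathbb{Z}^n}\norm{\grad^mF}_{L^p(\tilde Q_z)}\exp\Big(-\sqrt{1+|y-z|^2/\rho^2}\Big).
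\]
Then $\lambda\geq cC'\omega$ and $|\grad^j\lambda|\leq C\rho^{-j}\lambda$ for $j\leq m+1$. In particular, $\lambda$ varies by a bounded factor on balls of radius $\rho$. If $C_0(m-n/p)\geq1$, then
\[
\norm{\lambda}_{L^p}\leq CR^{m-n/p}\rho^{n/p}\leq C\eta\rho^m.
\]

Let $v=u+\lambda e$, and let $P_z$ be its Taylor polynomial of degree $m$ at $z$. By \eqref{eq:taylor}, we have $|P_z-F-\lambda e|\leq C\omega+C\eta\lambda\leq\lambda$ on $Q_z$, if $C'$ is large and $\eta$ is small. This gives $P_z(Q_z)\subset K$. The bound on the coefficients is immediate.

Put $\tau(y)=h\sup_{B(y,Ch)}\sum_{i=1}^{m+1}|\grad^iv|$. By \eqref{eq:kernel}, the contribution of $u$ to $\tau$ is at most the convolution of $|\J F|$ with a kernel of mass $Ch/r$. That of $\lambda$ is at most $Ch\rho^{-m-1}\lambda$. Hence $\norm{\tau}_{L^p}\leq C\eta$. By \eqref{eq:taylor}, $|\grad^j(G-v)|\leq Ch^{m-j}\tau$, and (B) follows. Likewise $\sup_q|\J G|\leq|\J v(y)|+C\tau(y)$ for $y\in q$. So (C) holds with $g=|\varphi-\phi_r|*|\J F|+C\rho^{-m}\lambda+C\tau$.
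\end{proof}

\section{A tree of overlapping boxes}\label{sect:tree}

\subsection{Construction}

Let $L=\lceil C_2b/\eps\rceil$, and let $\eta$ be the largest power of two not exceeding $L^{-C_1}$. We take $C_1=4$ in Section \ref{sect:sel} and $C_1=\lceil4/\sigma\rceil$ in Section \ref{sect:flat}. For $0\leq\ell\leq L$, put
\[
\rho_\ell=2^{-\ell},\qquad a_\ell=\rho_\ell/\eta,\qquad\delta_\ell=\rho_\ell/\eta^2,\qquad h_\ell=\eta^{2C_0+1}\rho_\ell.
\]
Thus $h_\ell$ is the mesh in \eqref{eq:scales} for $\rho=\rho_\ell$. The constant $C_2$ is chosen last. It is so large that $\eta$ is as small as we need and $\delta_L\leq2^{-L/2}$. Let $\U_\ell$ be the translate of $\U(a_\ell,\delta_\ell)$ by $\kappa_\ell a_\ell(1,\dots,1)$, for an integer $0\leq\kappa_\ell<1/\eta$ chosen below.

Each node $t$ of our tree has a box $B_t$ and a weight $w_t$. The root has level $-1$, box $\Rn$ and weight $1$. Suppose $t$ has level $\ell-1<L$ and $B_t$ meets $E$. Then $t$ has one child $c$ for each $\theta_c\in\U_\ell$ such that $B_c:=B_t\cap\supp\theta_c$ has nonempty interior, and we set $w_c:=w_t\theta_c$ and $c^+:=t$. All other nodes are leaves. The weights of the children of $t$ add up to $w_t$, so the weights of the leaves add up to $1$. Children of the root whose boxes miss $E$ are called \emph{idle} and are not stored.

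A box of level $\ell$ is a union of at most $L^C$ cells of mesh $h_\ell$. The symbol $q\subset B_c$ always denotes such a cell. If $w_c=\theta_0\cdots\theta_\ell$ with $\theta_j\in\U_j$, we put
\[
\omega_{c,q}:=\prod_{j=0}^\ell\Big(\sup_q\theta_j+2^{j-\ell}\Big).
\]

\begin{lemma}\label{lem:tree}
In $NL^C$ operations, we can choose the $\kappa_\ell$ and build the tree so that at most $CNL$ nodes are not idle. For nodes $c$ of level $\ell$,
\begin{equation}\label{eq:weights}
\sup_q|\grad^iw_c|\leq Ca_\ell^{-i}\omega_{c,q}\quad(i\leq m),\qquad\sum_{c:\,B_c\supset q}\omega_{c,q}\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_\ell$ count the pairs $(x,c)$ with $c$ of level $\ell$ and $x\in E\cap B_c$, so that $\nu_{-1}=N$. A point lies in exactly one support of $\U_\ell$, unless one of its coordinates lies in $\kappa_\ell a_\ell+\delta_\ell\mathbb{Z}+[0,a_\ell]$. This happens for at most $2n$ values of $\kappa_\ell$. Trying all $1/\eta$ values, we find one with $\nu_\ell\leq(1+C\eta)\nu_{\ell-1}$. Hence $\nu_\ell\leq CN$. Every node except the root has at most $6^n$ children, which gives the count. Points are located in the grids by bisection and grouped by sorting.

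In the Leibniz formula for $\grad^iw_c$, at most $m$ factors are differentiated. A factor $\theta_j$ differentiated $i'\geq1$ times is at most $Ca_\ell^{-i'}2^{j-\ell}$. Summing over the possible sets of differentiated factors gives the first bound. For the second, $\theta\in\U_j$ oscillates by at most $C2^{j-\ell}$ on $q$, and at most $3^n$ supports of $\U_j$ contain $q$. So the sum is at most $\prod_{j\leq\ell}(1+C2^{j-\ell})\leq C$.
\end{proof}

\subsection{Gluing along the tree}

Our unknowns are splines $G_t$ of mesh $h_\ell$ on $B_t$, one for each node $t$ of level $\ell$, with pieces $P_{t,z}$. We set $G_t=0$ for the root and the idle nodes. The output is
\begin{equation}\label{eq:F}
F:=\sum_{t\text{ leaf}}w_tG_t=\sum_{c\neq\text{root}}w_c\,(G_c-G_{c^+}).
\end{equation}
The two sums agree because $w_c$ is the total weight of the leaves at or below $c$. The function $F$ is $C^m$ and has compact support. We will use three remarks.

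\begin{enumerate}[(T-1)]
\item $F(y)$ is a convex combination of $0$ and values $P_{t,z}(y)$ with $y\in Q_z$. If $y\in E$, then only pieces of level $L$ occur, since a leaf whose box meets $E$ has level $L$.
\item For each level and each cell, add up the polynomials $w_tG_t$ over the leaves of that level. They have degree at most $CL$. Sorting the results takes $NL^C$ operations. Afterwards $\J F(y)$ is found by one binary search per level.
\item List the coefficients of each $G_t$ along a path, and hang these paths below one another as the nodes are arranged, with one extra variable at the top. The resulting tree has $NL^C$ vertices and height $L^C$. Boundedly many coefficients of $G_c$ and $G_{c^+}$ form a small set in the sense of Theorem \ref{thm:solver}. With $\Lambda=2^{CL}$, that theorem costs $NL^C$ operations.
\end{enumerate}

\section{Sobolev selection}\label{sect:sel}

If $0\in K_x$ for all $x$, take $F=0$. Otherwise, rescale so that $\max_x\dist(0,K_x)=1$. The Sobolev embedding, and sums of bumps $\chi_x$, give
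\[
c\leq\M\leq2^{Cb}.
\]
Let $K'_x=K_x$ in case (A) of Theorem \ref{thm:sel}. In case (B), let $K'_x$ be the closed $2^{-b}$-neighborhood of $K_x$.

\subsection{The convex program}

A family $(G_t)$ is \emph{feasible} if $P_{t,z}(Q_z)\subset K$ for all pieces, and $P_{t,z}(x)\in K'_x$ whenever $t$ has level $L$ and $x\in E\cap Q_z$. For $c$ of level $\ell$, put
\[
d_{c,q}:=\max_{i\geq1,\ i+j\leq m}a_\ell^{-i}\sup_q|\grad^j(G_c-G_{c^+})|,
\]
and define
\[
\mathcal A^p:=\sum_{t\text{ leaf}}\ \sum_{q\subset B_t}\Big(\int_qw_t\Big)\sup_q|\J G_t|^p,\qquad
\mathcal B_\ell^p:=\sum_{c\text{ of level }\ell}\ \sum_{q\subset B_c}\omega_{c,q}\,|q|\,d_{c,q}^p.
\]
For $p=\infty$, we take unweighted maxima instead. The objective $\mathcal O$ is the $\ell^p$ norm of $(\mathcal A,L^2\mathcal B_0,\dots,L^2\mathcal B_L)$.

\begin{lemma}\label{lem:sound}
If $(G_t)$ is feasible, then $F$ in \eqref{eq:F} takes values in $K$, satisfies $F(x)\in K'_x$ for $x\in E$, and has $\norm{F}\leq(1+C\eps)\mathcal O$.
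\end{lemma}

\begin{proof}
The first two claims follow from (T-1). The telescoping in \eqref{eq:F} also applies to the arrays $\J G_t$. Hence
\[
\J F-\sum_{t\text{ leaf}}w_t\J G_t=\sum_c\Big[\J\big(w_c(G_c-G_{c^+})\big)-w_c\J(G_c-G_{c^+})\Big].
\]
Every term in the bracket carries a derivative of $w_c$. By \eqref{eq:weights}, the bracket is at most $C\omega_{c,q}d_{c,q}$ on $q$. By Jensen's inequality and \eqref{eq:weights}, the brackets of level $\ell$ contribute at most $C\mathcal B_\ell$ to the $L^p$ norm. By Jensen's inequality again, $\sum w_t\J G_t$ contributes at most $\mathcal A$. Thus $\norm{F}\leq\mathcal A+C\sum_\ell\mathcal B_\ell\leq(1+C/L)\mathcal O$.
\end{proof}

\begin{lemma}\label{lem:complete}
There is a feasible family with coefficients at most $2^{CL}$ and $\mathcal O\leq(1+C\eps)\M$.
\end{lemma}

\begin{proof}
Take a competitor $F^*$ in Problem \ref{prob:sel} with $\norm{F^*}\leq(1+\eps)\M$. Apply Lemma \ref{lem:reg} to $F^*/\norm{F^*}$ with $\beta=\eps2^{-Cb}$, so small that $\beta\norm{F^*}\leq2^{-b}$. We construct splines from the resulting $\tilde F$ with $\mathcal O\leq1+C\eps$. Multiplying them by $\norm{F^*}$ then proves the lemma.

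For $\ell<L$, let $G^{(\ell)}$ be given by Lemma \ref{lem:spline} for $\tilde F$ and $\rho=\rho_\ell$. Write $\phi^{(\ell)}$ and $g^{(\ell)}$ for the corresponding $\phi_r$ and $g$. Every node of level $\ell$ that is not idle receives the restriction of $G^{(\ell)}$.

A box of level $L$ lies within $C\delta_L$ of a point $x\in E$, since its parent's box meets $E$. For large $C_2$, the box and its cubes $Q_z$ lie in the ball of Lemma \ref{lem:reg}(C). We take all its pieces equal to the polynomial $\tilde F$. On the union of these boxes, Lemma \ref{lem:spline}(B) is then trivial. Lemma \ref{lem:spline}(C) holds there with $\phi^{(L)}$ the unit mass at $0$, because $\J\tilde F$ oscillates by at most $Ch_L\beta^{-C}\leq\eta/N$ on a cell. After the multiplication by $\norm{F^*}$, the family is feasible.

On each cell, $G_c-G_{c^+}$ is a polynomial of bounded degree, so the suprema in $d_{c,q}$ are comparable to $L^p$ averages. By \eqref{eq:weights} and Lemma \ref{lem:spline}(B),
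\[
\mathcal B_\ell\leq C\max_{i\geq1,\ i+j\leq m}a_\ell^{-i}\rho_\ell^{m-j}\leq C\eta.
\]
For $\ell=0$, this uses $\norm{G^{(0)}}\leq C$ and $\rho_0=1$.

Let $W_\ell$ be the total weight of the leaves of level $\ell$. Then $\sum_\ell W_\ell\leq1$, and $|\grad W_\ell|\leq C/a_\ell$ by \eqref{eq:weights}. So $W_\ell$ changes by at most $C\eta$ over distances $\rho_\ell$. For $p<\infty$, Jensen's inequality gives
\[
\sum_\ell\int W_\ell\,\big(\phi^{(\ell)}*|\J\tilde F|\big)^p\leq\int\sum_\ell(W_\ell+C\eta)\,|\J\tilde F|^p\leq(1+CL\eta)\norm{\tilde F}^p.
\]
Lemma \ref{lem:spline}(C) and Minkowski's inequality now give $\mathcal A\leq\norm{\tilde F}+CL\eta$. For $p=\infty$, this follows from Lemma \ref{lem:spline}(C) alone. Hence $\mathcal O\leq1+\beta+CL^3\eta\leq1+C\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sel}}

We have $\mathcal O=\norm{(\tau_i)}_{\ell^p}$ for at most $NL^C$ semialgebraic seminorms $\tau_i$. Each is $2^{CL}$-Lipschitz and depends on a small set of coefficients. The weights $\int_qw_t$ are products of integrals of univariate polynomials, so we can compute them exactly. Feasibility confines each piece separately to a closed convex semialgebraic set, which contains a constant of size at most $1$.

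If $p<\infty$, let $g=\sum_i\Psi(\tau_i)$, where $\Psi(\tau)=\tau^p$ on $[0,2^L]$ and $\Psi$ is continued by its tangent line. Then $g=\mathcal O^p$ whenever either side is at most $2^{pL}$. If $p=\infty$, let $\xi$ be the top variable and $g=|\xi|+\sum_i(\tau_i-\xi)_+$. Its minimum over $\xi$ is $\mathcal O$.

Apply Theorem \ref{thm:solver} as in (T-3). By Lemma \ref{lem:complete} and the bounds on $\M$, we obtain a feasible family with $\mathcal O\leq(1+C\eps)\M$. Lemma \ref{lem:sound} and (T-2) finish the proof, with $\M'=(1+C\eps)\mathcal O$. \qed

\section{Flat functions}\label{sect:flat}

In this section, $D=1$ and $m=k+1$. The quantities $[F]_i$ are taken over the domain of $F$. The function $(M,u)\mapsto M^{j/s}u^{1-j/s}$ is concave and homogeneous. Hence $[\,\cdot\,]_3$ is subadditive and is not increased by averaging. Since $s/j>1$, we also have, for $M\leq C$ and $\delta\leq1$,
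\begin{equation}\label{eq:pert}
|\grad^jF|\leq(M^{j/s}+\delta)F^{1-j/s}\ \ (1\leq j\leq k)\quad\Longrightarrow\quad[F]_3\leq M+C\delta.
\end{equation}

\subsection{Gluing and regularization}

The next lemma is a sharp form of the Whitney convexity used in \cite{J23}.

\begin{lemma}\label{lem:glue}
Let $B$ be a box or $\Rn$, let $\{\theta_c\}$ be a translate of $\U(a,\delta)$, and let $\rho\leq\min\{1,\eta a\}$. Let $G$ on $B$ and $F_c\geq0$ on $B\cap\supp\theta_c$ be $C^m$ functions with
\[
[F_c]_3\leq A,\qquad|\grad^j(F_c-G)|\leq A\rho^{s-j}\quad(0\leq j\leq k).
\]
Then $F=\sum_c\theta_cF_c$ satisfies the following on $B$, with $C$ depending also on $A$.
\begin{enumerate}[(A)]
\item $|\grad^j(F-G)|\leq(A+C\eta)\rho^{s-j}$ for $0\leq j\leq k$.
\item $[F]_i\leq\sup_c[F_c]_i+C\eta$ for $i=1,3$.
\item $[F]_2\leq\max\{[G]_2,\sup_c[F_c]_2\}+C\eta^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
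Write $\grad^jF=\sum\theta_c\grad^jF_c+\mathcal E_j$. Then $\mathcal E_j$ is a sum of terms $\grad^i\theta_c\otimes\grad^{j-i}F_c$ with $i\geq1$. Since $\sum_c\grad^i\theta_c=0$, we may replace $F_c$ by $F_c-G$ in it. So $|\mathcal E_j|\leq C\eta\rho^{s-j}$. This gives (A), and (B) for $i=1$.

Let $M=\sup_c[F_c]_3$. By concavity, $|\sum\theta_c\grad^jF_c|\leq M^{j/s}F^{1-j/s}$. Where $F\geq\rho^s$, we already have $|\mathcal E_j|\leq C\eta F^{1-j/s}$. Elsewhere, all $F_c$ are at most $C\rho^s$, and \eqref{eq:theta} gives
\[
|\grad^i\theta_c|\,|\grad^{j-i}F_c|\leq Ca^{-i}\theta_c^{1-j/s}F_c^{1-(j-i)/s}\leq C\eta\,(\theta_cF_c)^{1-j/s}\leq C\eta F^{1-j/s}.
\]
Now \eqref{eq:pert} gives (B) for $i=3$.

For (C), the term $\mathcal E_k$ is bounded by $C\eta\rho^\sigma$ and has Lipschitz constant $C\eta\rho^{\sigma-1}$. So its H\"older seminorm is at most $C\eta$. Given $y,z\in B$, let $\mu_c=\min\{\theta_c(y),\theta_c(z)\}$ and $\mu=1-\sum\mu_c$. Then $\mu\leq C(|y-z|/a)^\sigma$. The difference of the values of $\sum\theta_c\grad^kF_c$ at $y$ and $z$ equals
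\[
\sum_c\mu_c\big(\grad^kF_c(y)-\grad^kF_c(z)\big)+\mu\big(\grad^kG(y)-\grad^kG(z)\big)+O(\mu\rho^\sigma).
\]
This proves (C).
\end{proof}

\begin{lemma}\label{lem:regflat}
Let $\norm{F}_{\Fs}\leq3$. There is $\tilde F\geq0$ with $\tilde F=F$ on $E$ and $[\tilde F]_i\leq[F]_i+C\eps$ for $i=1,2,3$, which is a polynomial of degree at most $m+1$ on each ball $B(x,2^{-Cb/\eps})$, $x\in E$. Its Taylor coefficients there are at most $2^{Cb/\eps}$.
\end{lemma}

\begin{proof}
Let $\beta=\eps2^{-b}$, $\tau=\beta^{C'}2^{-1/\eps}$ with $C'$ large, and $\gamma=\tau^s$. Choose $r=\gamma^C$ so that $u=F*\phi_r$ satisfies $|u-F|\leq\gamma^2$. Then $[u]_i\leq[F]_i$. Let $E_0=\{x\in E:F(x)<\gamma\}$.

For $x\in E\setminus E_0$, multiply $u$ by $1+(F(x)/u(x)-1)\chi_x$. For $i<j$, we have $|\grad^iu|\leq Cu^{1-j/s}$, because $u$ is bounded. So the Leibniz formula and \eqref{eq:pert} show that each $[u]_i$ grows by at most $\beta^{-C}\gamma\leq\eps$. We keep the name $u$.

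Suppose $E_0\neq\varnothing$, and put $\varrho(y)=\max\{\tau,\dist(y,E_0)\}$. On $E_0$ we have $u\leq2\tau^s$. Flatness and Taylor's theorem therefore give $|\grad^ju|\leq C\varrho^{s-j}$ everywhere, for $j\leq k$. Let $\omega=\Theta(\eps\log_2(\varrho/\tau))$. It vanishes within distance $\tau$ of $E_0$ and equals $1$ beyond distance $\beta^{C'}$. Moreover,
\[
|\grad^i\omega|\leq C\eps\varrho^{-i}\omega^{1-i/(m+1)}\qquad(1\leq i\leq m).
\]
Write $\grad^j(\omega u)=\omega\grad^ju+\mathcal E_j$. As in Lemma \ref{lem:glue}, now using $u\leq C\varrho^s$, we get $|\mathcal E_j|\leq C\eps(\omega u)^{1-j/s}$. Also $|\mathcal E_k|\leq C\eps\varrho^\sigma$ and $|\grad\mathcal E_k|\leq C\eps\varrho^{\sigma-1}$. Since $\varrho$ is $1$-Lipschitz, $\mathcal E_k$ has H\"older seminorm at most $C\eps$. Finally, if $\varrho(y)\leq\varrho(z)$, then
\[
|\omega(y)-\omega(z)|\,|\grad^ku(y)|\leq C\eps\log\frac{\varrho(z)}{\varrho(y)}\cdot\varrho(y)^\sigma\leq C\eps|y-z|^\sigma.
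\]
Thus $[\omega u]_i\leq[u]_i+C\eps$ for $i=1,2,3$. Add $\sum_{x\in E_0}F(x)\chi_x$, whose $\Fs$ norm is at most $\beta^{-C}\gamma\leq\eps$. The result equals $F$ on $E$ and is constant on $B(x,\tau)$ for $x\in E_0$.

Near each $x\in E\setminus E_0$, this function is smooth, with derivatives of order at most $m+2$ bounded by $\gamma^{-C}$. It is at least $\gamma/2$ on a ball of radius $\gamma^C$. Replace it by its Taylor polynomial as in Lemma \ref{lem:reg}, on a ball of radius $\gamma^C$ so small that the change has $C^m$ norm at most $\gamma^3$. By \eqref{eq:pert}, each $[\,\cdot\,]_i$ grows by at most $C\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}

Let $\M$ be the infimum in the theorem. We may assume $\max f=1$, so that $1\leq\M\leq2^{Cb}$. A \emph{trial} consists of a number $\lambda=2^i$, $0\leq i\leq Cb$, and three multiples $M_1,M_2,M_3$ of $\eps$ in $(0,3]$. There are at most $L^C$ trials.

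In each trial, we require every piece to satisfy $P_{t,z}\geq0$ and $[P_{t,z}]_3\leq M_3$ on $Q_z$. At level $L$, we also require $P_{t,z}=f/\lambda$ on $E\cap Q_z$. For nodes $t$ of level $\ell$ and $0\leq j\leq k$, consider the conditions
\begin{equation}\label{eq:soft}
\begin{gathered}
[G_t]_1\leq M_1,\qquad[G_t]_2\leq M_2,\qquad|\grad^j(G_t-G_{t^+})|\leq4\rho_\ell^{s-j}\ \text{ on }B_t,\\
|\grad^j(P_{t,z}-G_t)|\leq(\eta h_\ell)^{s-j}\ \text{ on }B_t\cap Q_z.
\end{gathered}
\end{equation}
Split them according to cells, or pairs of cells for $[G_t]_2$. They become $NL^C$ inequalities $\tau_i\leq1$, where the $\tau_i$ are $2^{CL}$-Lipschitz semialgebraic seminorms on small sets. We minimize $g=\sum(\tau_i-1)_+$ under the requirements on the pieces, by Theorem \ref{thm:solver}. We \emph{accept} the trial if the output has $g\leq\eta$.

\paragraph{An accepted trial gives an extension.}
In this case \eqref{eq:soft} holds up to a factor $1+\eta$. Apply Lemma \ref{lem:glue}(B) to the partition $\{\psi_z\}$, with $\rho=\eta h_\ell$. It gives $[G_t]_3\leq M_3+C\eta$.

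Put $F_t=G_t$ for leaves, and $F_t=\sum_{c^+=t}\theta_cF_c$ on $B_t$ otherwise. The function at the root is $F$ in \eqref{eq:F}. Let $A=6/(2^\sigma-1)$. We claim that a node $t$ of level $\ell$ satisfies
\[
|\grad^j(F_t-G_t)|\leq A\rho_\ell^{s-j},\qquad[F_t]_i\leq M_i+C(L+1-\ell)\eta^\sigma.
\]
This is clear for leaves. If it holds for the children $c$ of $t$, then $|\grad^j(F_c-G_t)|\leq(A+5)\rho_{\ell+1}^{s-j}$. Apply Lemma \ref{lem:glue} with $G=G_t$ and $\rho=\rho_{\ell+1}$. Since $(A+6)2^{-\sigma}=A$, it gives the claim for $t$. At the root we obtain $[F]_i\leq M_i+C\eps$. By (T-1), $\lambda F=f$ on $E$.

\paragraph{A nearly optimal trial is accepted.}
Choose $\lambda$ with $1\leq\M/\lambda<2$, and an extension $F^*$ of $f/\lambda$ with $\norm{F^*}_{\Fs}\leq\M/\lambda+\eps$. Let $\tilde F$ be given by Lemma \ref{lem:regflat}. Choose $M_i$ between $[\tilde F]_i+\eps$ and $[\tilde F]_i+2\eps$. At level $L$, take all pieces equal to $\tilde F$, as in Lemma \ref{lem:complete}.

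At a level $\ell<L$, use \eqref{eq:scales} with $\rho=\rho_\ell$, and let $u=\tilde F*\varphi$. By \eqref{eq:kernel} and Taylor's theorem,
\[
[u]_i\leq[\tilde F]_i+C\eta\quad(i=1,2),\qquad|\grad^j(u-\tilde F)|\leq CR^{s-j}\quad(j\leq k),\qquad|\grad^{m+1}u|\leq Cr^{s-m-1}.
\]
Here $[u]_1$ and $[u]_2$ are defined as before, although $u$ may change sign. Let $P_z$ be the Taylor polynomials of degree $m$ of $v=u+\eta\rho^s$, and let $G$ be their spline. By \eqref{eq:taylor},
\[
|\grad^j(P_z-v)|+|\grad^j(G-v)|\leq C\eta^{C_0}h^{s-j}\quad\text{on }Q_z\qquad(j\leq m).
\]
Take $C_0\geq\max\{s+1,3/\sigma\}$. Then $[G]_i\leq[\tilde F]_i+C\eta$ for $i=1,2$, and the last condition in \eqref{eq:soft} holds. Also, $|\grad^j(G-\tilde F)|\leq C\eta\rho^{s-j}$. This gives the third condition for $1\leq\ell\leq L$, and for $\ell=0$ it follows from $M_1\leq3$.

On $Q_z$, we have $P_z\geq\tilde F+\eta\rho^s/2$. Hence for $1\leq j\leq k$,
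\[
|\grad^jP_z|\leq[\tilde F]_3^{j/s}\tilde F^{1-j/s}+\eta^2\rho^{s-j}\leq\big([\tilde F]_3^{j/s}+2\eta\big)P_z^{1-j/s}.
\]
By \eqref{eq:pert}, $[P_z]_3\leq M_3$. So $g$ vanishes at an allowed family with coefficients at most $2^{CL}$, and the trial is accepted.

\medskip
We output $\lambda F$ for the accepted trial that minimizes $\lambda(M_1+M_2+M_3+C\eps)$, the upper bound proved above for its norm. This minimum is at most $(1+C\eps)\M$. \qed

\appendix
\section{Proof of Theorem \ref{thm:solver}}\label{sect:solver}

Here constants depend only on $d$, and $\mathcal L:=\log M\Lambda$.

\subsection{Reductions and local models}

For each constrained set of variables, add to $g$ the term $M\Lambda$ times the distance to its convex set. Since $g$ is $M\Lambda$-Lipschitz, projecting onto $\Gamma$ does not increase the new function. So it suffices to treat the unconstrained problem.

Attach each term to the tree as a leaf below its deepest variable. Insert dummy variables so that every vertex has at most two children, and then give every variable a further leaf, the zero function of that variable. The tree now has $O(M)$ vertices. Its height is $O(H\log M)$, and we rename it $H$.

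Let $\gamma=(M\Lambda)^{-C'}$, with $C'$ large, and add to each term $\gamma$ times the $\ell^1$ norm of its variables. On $[-\Lambda,\Lambda]^M$, this changes the objective by at most $1/(2\Lambda)$. Call the new terms $f_i$ and their sum $f$. Their Lipschitz constants and values at $0$ are at most $\Lambda_1:=CM\Lambda^2$. We must minimize $f$ to within $1/(2\Lambda)$.

For $\mu>0$, we smooth each term by means of its Legendre transform:
\[
\Phi_i(y):=\log\int\exp\Big(\frac{\xi\cdot y-f_i^*(\xi)}{\mu}\Big)\,d\xi.
\]

\begin{lemma}\label{lem:model}
There is $c_1\in(0,1)$ such that the following hold.
\begin{enumerate}[(A)]
\item $(1-d\gamma)f_i-C\mathcal L\mu\leq\mu\Phi_i\leq f_i+C\mathcal L\mu$.
\item Given $\bar y$ and $0<\vartheta\leq c_1$, there are a Euclidean norm $\norm{\cdot}$ and an affine function $T$, with $T(\bar y)=\Phi_i(\bar y)+\vartheta^2/4$, such that
\begin{align*}
\Phi_i(y)&\leq T(y)+\tfrac12\norm{y-\bar y}^2&&\text{if }\norm{y-\bar y}\leq c_1,\\
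\Phi_i(y)&\geq T(y)+c_1\norm{y-\bar y}-C&&\text{for all }y.
\end{align*}
The norm and $\grad T$ can be computed in $\vartheta^{-C}$ operations.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_i$ have $k\leq d$ variables. The function $U(\xi)=(f_i(\bar y)+f_i^*(\xi)-\xi\cdot\bar y)/\mu$ is convex and nonnegative. It vanishes at a subgradient $\xi_0$, and it is infinite for $|\xi|>\Lambda_1$. We have $\Phi_i(\bar y)=f_i(\bar y)/\mu+\log\int e^{-U}$, which gives the upper bound in (A).

Since $f_i\geq\gamma|\cdot|_1$, we have $f_i^*\leq0$ on $[-\gamma,\gamma]^k$. So $U\leq2u$ on this cube, where $u=f_i(\bar y)/\mu$. Shrinking the cube toward $\xi_0$ shows that $S=\{U\leq1\}$ has volume at least $(2\gamma/(1+2u))^k$. The lower bound in (A) follows, since $\log(1+2u)\leq\gamma u+\log(2/\gamma)$.

By John's theorem, there are affine coordinates $\xi=\xi_1+A\zeta$ in which $S$ contains the unit ball and lies in the ball of radius $k$. We find them in $C$ operations, as $S$ is semialgebraic. Convexity gives $U\geq|\zeta|/(2k)-2$. So the probability density of $\zeta$ proportional to $e^{-U}$ is at most $Ce^{-c|\zeta|}$, and at least $c$ on the unit ball. Let $\bar\zeta$ be its mean. With $z=A^{\mathsf T}(y-\bar y)/\mu$,
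\[
\Phi_i(y)=\Phi_i(\bar y)+\xi_1\cdot(y-\bar y)/\mu+\bar\zeta\cdot z+\log\mathbb E\,e^{z\cdot(\zeta-\bar\zeta)}.
\]
The last term is at most $C|z|^2$ for $|z|\leq c$. It is at least $c|z|-C$ for all $z$. Indeed, $X=z\cdot(\zeta-\bar\zeta)/|z|$ has mean zero, $\mathbb E|X|\geq c$ and $\mathbb EX^2\leq C$, so $\mathbb P(X\geq c)\geq c$ for a smaller $c$.

The superlevel sets of $e^{-U}$ are convex. So Riemann sums of mesh $\vartheta^C$ over $|\zeta|\leq C\log(1/\vartheta)$, with exponentials evaluated by their series, give $\tilde\zeta$ with $|\tilde\zeta-\bar\zeta|\leq\vartheta^2$. Let $T$ be the affine part of the last display, with $\tilde\zeta$ in place of $\bar\zeta$, plus $\vartheta^2/4$. Let $\norm{y-\bar y}$ be a large constant times $|z|$. Then (B) holds for small $c_1$.
\end{proof}

\subsection{Lazy minimization on the tree}

\begin{lemma}\label{lem:lazy}
Let $\Phi=\sum_i\Phi_i$. Given $x^0$, we can compute $x$ with $\Phi(x)\leq\inf\Phi+CM$ in at most $H^C(\Phi(x^0)-\inf\Phi+M)$ operations.
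\end{lemma}

\begin{proof}
Put $\vartheta=c_1/(4H)$ and $\kappa=\vartheta^2/(4H)$. For a vertex $t$, let $y$ denote the vector of the variables strictly above $t$. Let $\Phi_t(y)$ be the infimum, over the remaining variables, of the sum of the leaves at or below $t$. It is finite by Lemma \ref{lem:model}(A).

Each vertex stores a base point $\bar y_t$ and a quadratic
\[
V_t(y)=T_t(y)+\norm{y-\bar y_t}_t^2,
\]
with $T_t$ affine and $\norm{\cdot}_t$ a Euclidean seminorm. Constant terms are needed only in the analysis. At a leaf, these data come from Lemma \ref{lem:model}(B).

Suppose $t$ is a variable $z$, with children $c$. Let $W_t(y,z)=\sum_cV_c(y,z)$, and let $z_t(y)$ be its minimizer in $z$. The minimizer is unique, since $z$ has its own leaf, and it is affine in $y$. Let $|y|_t^2$ be the quadratic part of $W_t(y,z_t(y))$. We define
\begin{equation}\label{eq:V}
V_t(y)=W_t(y,z_t(y))+\tfrac1H|y-\bar y_t|_t^2,\qquad\text{so that}\qquad\norm{\cdot}_t^2=(1+\tfrac1H)|\cdot|_t^2.
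\end{equation}
Leaves are called \emph{settled}. A variable $t$ is \emph{settled} if its children are settled, \eqref{eq:V} holds, and $\norm{(\bar y_t,z_t(\bar y_t))-\bar y_c}_c\leq\vartheta$ for all children $c$.

\paragraph{Upper bound.}
Since $|y|_t^2$ is the sum of the children's quadratic parts along $z_t$, a settled variable satisfies
\begin{equation}\label{eq:drift}
\norm{(y,z_t(y))-\bar y_c}_c\leq\norm{y-\bar y_t}_t+\vartheta.
\end{equation}
Let $t$ be settled and at depth $j$, and suppose $\norm{y-\bar y_t}_t\leq j\vartheta$. Fill in the variables at and below $t$, from the top down, by the maps $z_{(\cdot)}$. By \eqref{eq:drift}, every leaf is evaluated within $H\vartheta\leq c_1$ of its base point. By Lemma \ref{lem:model}(B) and \eqref{eq:V}, the sum of these leaves is at most $V_t(y)$. In particular,
\begin{equation}\label{eq:upper}
\Phi_t(y)\leq V_t(y).
\end{equation}

\paragraph{Lower bound.}
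Let $t$ be settled, and let its subtree have height $k$ and $M_t$ vertices. Put $r_k=c_1(1-k/H)$. We claim that for all $y$,
\begin{equation}\label{eq:lower}
\Phi_t(y)\geq T_t(y)+r_k\norm{y-\bar y_t}_t-CM_t.
\end{equation}
For leaves, this is Lemma \ref{lem:model}(B). For a variable, let $w=(y,z)$ and $\bar w=(\bar y_t,z_t(\bar y_t))$. Let $T'_c$ be the tangent plane of $V_c$ at $\bar w$. Then
\[
T_c(w)-T'_c(w)=\norm{w-\bar w}_c^2-\norm{w-\bar y_c}_c^2\geq-2\vartheta\norm{w-\bar w}_c-\vartheta^2.
\]
By induction, $\Phi_c(w)\geq T'_c(w)+(r_{k-1}-2\vartheta)\norm{w-\bar w}_c-CM_c-1$. We sum over the at most three children. We have $\sum_cT'_c(w)=T_t(y)$, because $z_t(\bar y_t)$ minimizes $W_t(\bar y_t,\cdot)$. Also,
\[
\sum_c\norm{w-\bar w}_c\geq|y-\bar y_t|_t\geq\big(1-\tfrac1{2H}\big)\norm{y-\bar y_t}_t.
\]
Finally, $(1-\frac1{2H})(r_{k-1}-2\vartheta)\geq r_k\geq0$. Taking the infimum over $z$ gives \eqref{eq:lower}, provided $C\geq3$.

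\paragraph{The algorithm.}
The procedure $\mathrm{Refresh}(t,y)$ moves the base point of $t$ to $y$. At a leaf, it applies Lemma \ref{lem:model}(B) at $y$. At a variable, it sets $z=z_t(y)$ and repeats two steps.
\begin{enumerate}
\item For each child with $\norm{(y,z)-\bar y_c}_c\geq\vartheta$, call $\mathrm{Refresh}(c,(y,z))$.
\item Move $z$ toward the current $z_t(y)$, stopping as soon as $\norm{(y,z)-\bar y_c}_c=\vartheta$ for some child. If $z$ reaches $z_t(y)$ and this has not occurred, leave the loop.
\end{enumerate}
It then sets $\bar y_t=y$ and recomputes $V_t$ by \eqref{eq:V}. The vertex $t$ is again settled.

Suppose the call is made at a settled vertex of depth $j$, with $\vartheta\leq\norm{y-\bar y_t}_t\leq j\vartheta$. By \eqref{eq:drift} and Step 2, the calls it makes have the same property. We claim that it terminates and that
\begin{equation}\label{eq:gain}
V_t^{\mathrm{new}}(y)\leq V_t^{\mathrm{old}}(y)-\kappa\cdot\#\{\text{calls made, including this one}\}.
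\end{equation}
At a leaf, Lemma \ref{lem:model}(B) gives a decrease of at least $\vartheta^2/2-\vartheta^2/4\geq\kappa$. At a variable, \eqref{eq:V} shows that $W_t(y,z)$ starts at or below $V_t^{\mathrm{old}}(y)-\vartheta^2/(H+1)$. By induction, Step 1 lowers $W_t(y,z)$ by at least $\kappa$ per call. Step 2 does not raise it. By \eqref{eq:upper} for the children, it always stays at or above $\Phi_t(y)$. Every pass through the loop except the first makes a call, so the loop ends. At that moment $W_t(y,z)=V_t^{\mathrm{new}}(y)$. This proves \eqref{eq:gain}.

To initialize, we treat the vertices from the bottom up, with all base points taken from $x^0$. At each variable, we start with its value in $x^0$ and run the loop above. At the end the root is settled, and its quadratic is a number $V$. By \eqref{eq:upper} and \eqref{eq:gain},
\[
\inf\Phi\leq V\leq\Phi(x^0)+CM-\kappa\cdot\#\{\text{calls}\}.
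\]
Each call, and each pass through a loop, costs $H^C$ operations. This gives the running time. Filling in all the variables from the root yields $x$ with $\Phi(x)\leq V$. By \eqref{eq:lower}, $V\leq\inf\Phi+CM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solver}]
Start with $\mu=\Lambda_1$ and $x^0=0$. Apply Lemma \ref{lem:lazy}, halve $\mu$, and repeat from the point just found. Stop when $\mu$ falls below $(M\Lambda)^{-C}$. We choose $C'$ in the definition of $\gamma$ so large that $\gamma\min f\leq\gamma f(0)\leq\mu$ throughout.

By Lemma \ref{lem:model}(A), the output of each round satisfies $f(x)\leq\min f+CM\mathcal L\mu$. By the same lemma, this point has $\Phi(x)-\inf\Phi\leq CM\mathcal L$ for the next value of $\mu$. The same bound holds at the start. So each of the $O(\mathcal L)$ rounds costs $M\mathcal LH^C$ operations, and the last output minimizes $f$ to within $1/(2\Lambda)$.
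\end{proof}

\end{document}
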